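\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Testfunc}{Test functions and shifts}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Mean value theorems for twisted $L$-functions]{A short proof of the mean value theorems for twisted $\mathrm{PGL}(2)$ and $\mathrm{PGL}(3)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be a cuspidal automorphic representation of $\mathrm{PGL}_2$ or $\mathrm{PGL}_3$ over $\mathbb{Q}$. Conrey, Kwan, Lin and Turnage-Butterbaugh evaluated the second moment of $L(s,\Pi\times\chi)$ times an arbitrary Dirichlet polynomial, averaged over the critical line and over primitive characters of conductor about $Q$. We give a short proof of their theorems with the same power saving. It uses no Hecke algebra computations, no GCD sums and no computer. Only the $\ell^2$-norm of the coefficients enters, and their fourth moment hypothesis on $\Pi$ is not needed.
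\end{abstract}

\maketitle

\section{Introduction}

\subsection{Zeros of $L$-functions}

Levinson \cite{Lev74} placed a third of the zeros of $\zeta(s)$ on the critical line, and Conrey \cite{Con89} two fifths. Alp\"oge and Furman \cite{AF} have recently passed two thirds by a different method. Levinson's method requires an asymptotic formula for a mollified second moment. Bernard \cite{Ber15} supplied one for a single $L$-function of degree two, but in degree three such formulae are known only on average over a family.

Conrey, Iwaniec and Soundararajan \cite{CIS13} treated the family of Dirichlet $L$-functions with their Asymptotic Large Sieve. Conrey, Kwan, Lin and Turnage-Butterbaugh \cite{CKLT} extended this to the twists of a cuspidal representation $\Pi$ of $\mathrm{PGL}_2$ or $\mathrm{PGL}_3$. Their main result is a mean value theorem for this family. In degree three they deduce that $1/9$ of the zeros are critical, provided that
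\begin{equation}\label{Pi4}
\sum_{n\le X}\frac{|\lambda_\Pi(n)|^4}{n}\ll_\epsilon(\cc(\Pi)X)^\epsilon ,
\end{equation}
a bound that is known when $\Pi$ is self-dual.

We give a much shorter proof of the mean value theorem, which does not use \eqref{Pi4}. Inserting it into their implementation of Levinson's method has the following consequence.

\begin{cor}\label{cor}
Fix any cuspidal automorphic representation $\Pi$ of $\mathrm{PGL}_3(\mathbb{A}_{\mathbb{Q}})$. Let $\chi$ run over the primitive characters whose conductor is at most $Q$ and prime to that of $\Pi$. As $Q\to\infty$, a proportion at least $1/9-O(\epsilon)$ of the nontrivial zeros of the functions $L(s,\Pi\times\chi)$ up to height $Q^\epsilon$ have real part $1/2$.
\end{cor}

The subject of this paper is the mean value theorem. It is proved in full, without using any result of \cite{CKLT}. For the corollary we rely on the Levinson computation of \cite[\S13]{CKLT}, which we do not repeat; see Section \ref{sec:lev}.

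\subsection{Mean value theorems}

Let $r\in\{2,3\}$. For a unitary cuspidal representation $\pi$ of $\mathrm{GL}_r(\mathbb{A}_{\mathbb{Q}})$, we write $\lambda_\pi(n)$ for the coefficients of $L(s,\pi)$, $\q_\pi$ for the conductor, $\varepsilon(\pi)$ for the root number and $\widetilde\pi$ for the contragredient. The gamma factor and the analytic conductor are
\[
L_\infty(s,\pi)=\prod_{j\le r}\Gamma_\R(s+\mu_j),\qquad
\cc(\pi)=\q_\pi\cc_\infty(\pi)=\q_\pi\prod_{j\le r}(1+|\mu_j|).
\]
Throughout, $\Pi_1,\Pi_2$ are cuspidal representations of $\mathrm{PGL}_r(\mathbb{A}_{\mathbb{Q}})$ with the same conductor $\q$, and $\cc=\cc(\Pi_1)\cc(\Pi_2)$.

\begin{Testfunc}
The function $W$ is smooth and supported on $[1,2]$, with $W^{(j)}\ll_j1$. The function $\eta$ is smooth and supported on $[-2T,2T]$, with $\eta^{(j)}\ll_j\Delta^{-j}$ for $j\ge0$, where $Q^\epsilon\ll\Delta\le T$. The shifts satisfy $|\alpha|,|\beta|\ll(\log TQ)^{-1}\ll|\alpha+\beta|$.
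\end{Testfunc}

With $\flat$ marking a sum over even primitive characters, the moment is
\begin{multline*}
\mathcal M(h,k)=\sum_{(q,\q)=1}W\Big(\frac qQ\Big)\sideset{}{^\flat}\sum_{\chi\bmod q}\chi(h)\overline\chi(k)\\
\times\int_\R\eta(t)L(\tfrac12+\alpha+it,\Pi_1\times\chi)L(\tfrac12+\beta-it,\Pi_2\times\overline\chi)\Big(\frac kh\Big)^{it}dt .
\end{multline*}
To describe the main terms, put $\phi^*=\mu*\phi$, $G(s)=e^{s^2}\big(1-4s^2/(\alpha+\beta)^2\big)$ and
\begin{align*}
\gamma^0_t(s)&=L_\infty(\tfrac12+\alpha+s+it,\Pi_1)\,L_\infty(\tfrac12+\beta+s-it,\Pi_2),\\
\mathcal W^0(s)&=\frac12\sum_{(q,hk\q)=1}W\Big(\frac qQ\Big)\phi^*(q)(\q q^r)^s
\sum_{\substack{mh=nk\\(mn,q)=1}}\frac{\lambda_{\Pi_1}(m)\lambda_{\Pi_2}(n)}{m^{1/2+\alpha+s}n^{1/2+\beta+s}} .
\end{align*}
Define $\gamma^1_t$ and $\mathcal W^1$ by making the substitution
\begin{equation}\label{swap}
(\Pi_1,\Pi_2,\alpha,\beta)\longmapsto(\widetilde\Pi_2,\widetilde\Pi_1,-\beta,-\alpha)
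\end{equation}
and then inserting the factor $(\q q^r)^{-\alpha-\beta}$ in the $q$-sum of $\mathcal W^1$. For $j=0,1$ let
\[
V^j(s,t)=\frac{G(s)}{s}\,\frac{\gamma^j_t(s)}{\gamma^0_t(0)},\qquad
\mathcal D^j(h,k)=\frac1{2\pi i}\int_\R\eta(t)\int_{(2)}V^j(s,t)\,\mathcal W^j(s)\,ds\,dt .
\]
These are the main terms of \cite{CKLT}. The error term $\mathcal E$ is defined by
\[
\mathcal M(h,k)=\mathcal D^0(h,k)+\varepsilon(\Pi_1)\varepsilon(\Pi_2)\mathcal D^1(h,k)+\mathcal E(h,k).
\]

\begin{thm}\label{main}
Let $\epsilon>0$ and let $Q$ be large. For all $H\ge1$ and all complex numbers $x_h,y_k$,
\[
\sum_{h,k\le H}x_hy_k\,\mathcal E(h,k)\ll_\epsilon
\cc\,\Big(H^{1/2}(TQ)^{1+r/4}+H(TQ)^{r/2}\Big)(\cc HTQ)^{O(\epsilon)}\,\|x\|_2\|y\|_2 .
\]
\end{thm}

\begin{rem}
Take $H=(TQ)^\theta$, $x_h=\lambda_h/\sqrt h$ and $y_k=\overline{\lambda_k}/\sqrt k$, where $\sum|\lambda_h|^2/h\ll(TQ)^\epsilon$. For $\theta\le2-r/2$ the first term dominates. Up to $\epsilon$-powers, the bound is then
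\[
\cc\,(TQ)^{7/4+\theta/2}\quad(r=3),\qquad\qquad\cc\,(TQ)^{3/2+\theta/2}\quad(r=2).
\]
This gives Theorems 1.3, 1.7, 1.9 and 1.11 of \cite{CKLT}, with $\cc$ in place of $\cc^2$. Neither \eqref{Pi4} nor any pointwise or fourth moment bound for $\lambda_h$ is required. Those theorems leave the range of $\theta$ unstated, but they are proved only for $\theta<2-r/2$; see \cite[\S12.7]{CKLT}. For larger $\theta$ their error term exceeds the size $TQ^2$ of the family.
\end{rem}

\subsection{The large sieves: sketch of the argument}

After the approximate functional equation, the moment becomes an average of a bilinear form $\sum a_ub_v\chi(u)\overline\chi(v)(v/u)^{it}$. Here $u=mh$ and $v=nk$ are at most about $N=H(TQ)^{r/2}$. Off the diagonal, orthogonality produces a sum over factorizations $|u\pm v|=d\ell$. One of $d$ and $\ell$ is $O(\sqrt N)$. We detect divisibility by that factor with characters, and the hybrid large sieve gives the bound $TQ\sqrt N$.

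This plan, including the use of the $t$-integral to remove unbalanced terms, is due to Conrey, Iwaniec and Soundararajan \cite{CIS12,CIS19}. From \cite{CKLT} we take the position of the cut between $d$ and $\ell$, and the application of the large sieve to the product of the $L$-function and the polynomial. Lemma \ref{lem:mellin} is a version of the Mellin estimates in \cite{CLMR} and \cite[\S11.5]{CKLT}. Three changes make the proof short.

\begin{enumerate}
\item \emph{We never extract the gcd of $u$ and $v$.} In \cite{CKLT} this step couples the variables by coprimality conditions. Undoing them leads to a triple Dirichlet series whose Euler factors are computed by machine. We extract only $g$, the gcd of $u$ with the new modulus, and the sums over $u$ and $v$ stay independent (Lemma \ref{lem:switch}). The local factors at primes dividing $g$ are then bounded trivially, and $g$ is summed in mean square by the Rankin--Selberg bound (Proposition \ref{key}).

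\item \emph{The principal character stays in the family.} Since $L(s,\Pi)$ is entire, the large sieve bounds it along with the other characters. So nothing corresponds to \cite[\S\S8--10]{CKLT}. That the principal character is harmless for cusp forms was also observed by Li, Li and Lin \cite[\S6]{LLL}, in a mixed moment problem.

\item \emph{The divisor bound replaces GCD sums.} We estimate the $\ell^2$-norm of a convolution by $|(a*b)(n)|^2\le\tau(n)(|a|^2*|b|^2)(n)$. For this reason no fourth moments appear.
\end{enumerate}

\subsection{Outline}
Section \ref{sec:prelim} lists the quoted results and proves one mean square estimate. Section \ref{sec:def} splits the moment into three sums, which are treated in Sections \ref{sec:L} and \ref{sec:U}. Section \ref{sec:lev} concerns only Corollary \ref{cor}.

\section{Notation and conventions}

We may assume that $\epsilon$ is small, that $|\alpha|,|\beta|\le\epsilon$ and $T\ge1$, and that $\|x\|_2=\|y\|_2=1$. We set $x_h=y_h=0$ for $h>H$, and
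\[
N_0=\cc H(TQ)^{r/2},\qquad N=N_0^{1+\epsilon},\qquad C=Q/\sqrt N .
\]
Implied constants may depend on $\epsilon$ and on the constants in the hypotheses, except that those in the exponents $O(\epsilon)$ and $O(1)$ are absolute. We write $X\preceq Y$ for $X\ll N^{O(\epsilon)}Y$. Since $\q\le\cc^{1/2}$, Theorem \ref{main} follows from
\begin{equation}\label{goal}
\sum_{h,k}x_hy_k\,\mathcal E(h,k)\preceq\q\,TQ\sqrt N+N .
\end{equation}
The marks $*$ and $+$ restrict a sum to primitive and to even characters. We write $L_n$ and $L^{(n)}$ for the parts of an Euler product over $p\mid n$ and over $p\nmid n$. The notation $m\mid g^\infty$ means that every prime factor of $m$ divides $g$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quoted results}
In this section $\Pi$ is one of $\Pi_1,\Pi_2,\widetilde\Pi_1,\widetilde\Pi_2$. For a primitive character $\psi$ of any conductor $f\ge1$, the twist $\pi=\Pi\times\psi$ is a unitary cuspidal representation of $\mathrm{GL}_r$. Write $L(s,\pi)=\prod_p\prod_{j\le r}(1-\alpha_{\pi,j}(p)p^{-s})^{-1}$. We use the following standard facts.

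\begin{enumerate}
\item[(F1)] \cite{GJ} The function $\Lambda(s,\pi)=\q_\pi^{s/2}L_\infty(s,\pi)L(s,\pi)$ is entire and bounded in vertical strips. It satisfies $\Lambda(s,\pi)=\varepsilon(\pi)\Lambda(1-s,\widetilde\pi)$ with $|\varepsilon(\pi)|=1$. The local parameters of $\widetilde\pi$ are the conjugates of those of $\pi$. The function $L(s,\pi)$ grows polynomially in vertical strips.

\item[(F2)] \cite{LRS,MS} We have $|\alpha_{\pi,j}(p)|\le p^{2/5}$ for all $p$, and $\re\mu_j\ge-2/5$.

\item[(F3)] \cite{BH,BR} We have $\cc(\pi)\ll\cc(\Pi)f^r$, and $\alpha_{\pi,j}(p)=\alpha_{\Pi,j}(p)\psi(p)$ for $p\nmid(f,\q)$. If $\psi$ is even and $(f,\q)=1$, then $\q_\pi=\q f^r$, $L_\infty(s,\pi)=L_\infty(s,\Pi)$ and $\varepsilon(\pi)=\varepsilon(\Pi)\psi(\q)\varepsilon(\psi)^r$.

\item[(F4)] \cite[Theorem 2]{Li} For every $\delta>0$ we have the Rankin--Selberg bound
\[
\sum_n|\lambda_\Pi(n)|^2n^{-1-\delta}\ll_\delta\cc(\Pi)^\delta .
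\]

\item[(F5)] \cite{Gal} For $F,Y\ge1$ and any complex numbers $z_n$,
\[
\sum_{f\le F}\ \sideset{}{^*}\sum_{\psi\bmod f}\int_{-Y}^Y\Big|\sum_{n\le M}z_n\psi(n)n^{-it}\Big|^2dt\ll(F^2Y+M)\sum_{n\le M}|z_n|^2 .
\]
\end{enumerate}

Stirling's formula gives $\Gamma_\R(z+w)/\Gamma_\R(z)\ll(1+|z|)^{\re w/2}e^{O(|w|)}$ when $\re w$ is bounded and $\re(z+w)\ge1/10$. Also, $1+|z+\mu|$ lies within a factor $1+|\mu|$ of $1+|z|$. So by (F2), if $z$ and $w$ have bounded real parts and $\re(z+w)\ge1/2$, then
\begin{equation}\label{stirling}
\frac{L_\infty(z+w,\pi)}{L_\infty(z,\pi)}\ll\cc_\infty(\pi)^{|\re w|/2}(1+|z|)^{r\re w/2}e^{O(|w|)} .
\end{equation}

\subsection{A mean square estimate}
Let $1\le F\le8N$ and $Y\ge1$, and put
\[
\mathcal B(F,Y)=F^2Y+\cc H(FY)^{r/2}.
\]

\begin{lem}\label{lem:LM}
Let $\frac12+\epsilon\le\re w\le\frac12+4\epsilon$. For any complex numbers $z_h$,
\[
\sum_{f\le F}\ \sideset{}{^*}\sum_{\psi\bmod f}\int_{-Y}^Y\Big|L(w+it,\Pi\times\psi)\sum_{h\le H}z_h\psi(h)h^{-it}\Big|^2dt
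\preceq|w|^{O(1)}Y^{O(\epsilon)}\mathcal B(F,Y)\sum_{h\le H}|z_h|^2 .
\]
\end{lem}

\begin{proof}
Put $\pi=\Pi\times\psi$, $s=w+it$ and $R=\cc\,(2|w|FY)^r$, so that $\cc(\pi)(1+|s|)^r\ll R$. By (F1),
\[
\Lambda(s,\pi)=J(s)+\varepsilon(\pi)\overline{J(1-\overline s)},\qquad
J(s)=\frac1{2\pi i}\int_{(2)}\Lambda(z,\pi)\frac{e^{(z-s)^2}}{z-s}\,dz .
\]
Divide by $\q_\pi^{s/2}L_\infty(s,\pi)$. By \eqref{stirling}, the conductors and gamma factors then contribute $\ll R^{\re(z-s)/2}e^{O(|z-s|)}$ to both integrands when $\re z\ge\re s$. By (F3),
\[
L(z,\pi)=L_\q(z,\pi)\sum_{(m,\q)=1}\lambda_\Pi(m)\psi(m)m^{-z},
\]
and by (F2) the factor $L_\q(z,\pi)$ is holomorphic and $\preceq1$ for $\re z\ge1/2$.

Let $P(z,\psi)$ be the part of the last sum with $m\le R^{1/2+\epsilon}$. For this part we move the contour to $\re z=\frac12+5\epsilon$. For the rest we move it far to the right, and get a contribution $\preceq1$. Since $s$ and $1-\overline s$ have the same imaginary part, Cauchy's inequality gives
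\[
|L(s,\pi)|^2\preceq1+R^{O(\epsilon)}\int_\R\big|P\big(\tfrac12+5\epsilon+i(\im w+\nu+t),\psi\big)\big|^2e^{-|\nu|}\,d\nu .
\]
For fixed $\nu$, the product of $P$ and the sum over $h$ has the form $\sum_{n\le HR^{1/2+\epsilon}}z'_n\psi(n)n^{-it}$. The coefficients $z'_n$ do not depend on $\psi$ or $t$, and
\[
|z'_n|^2\le\tau(n)\sum_{mh=n}|\lambda_\Pi(m)|^2m^{-1-\epsilon}|z_h|^2 .
\]
The lemma follows from (F5), the divisor bound and (F4).
\end{proof}

For $\re w\ge\frac12+\epsilon$ define
\begin{equation}\label{adef}
a_u=\sum_{mh=u}\lambda_\Pi(m)m^{-w}x_h .
\end{equation}
Cauchy's inequality and (F4) give
\begin{equation}\label{anorm}
\sum_u|a_u|^2\le\sum_m\tau(m)|\lambda_\Pi(m)|^2m^{-1-2\epsilon}\sum_h\tau(h)|x_h|^2\preceq1 .
\end{equation}
Fix a positive integer $c\le2N$. For $g\ge1$ and any Dirichlet character $\psi$, put
\[
A_g(z,\psi)=\sum_{(u,c)=1}a_{gu}\psi(u)(gu)^{-z}\qquad(\re z\ge1).
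\]
The next estimate contains all the arithmetic of $\Pi$ that we need. Its sum includes the imprimitive and the principal characters.

\begin{prop}\label{key}
The function $A_g(z,\psi)$ continues holomorphically to $\re z\ge0$, $\re w\ge\frac12+\epsilon$, with polynomial growth in vertical strips. If $\re w\le\frac12+3\epsilon$ and $0\le\sigma\le\epsilon$, then
\[
\sum_{g\le4N}\ \sum_{f\le F}\ \sum_{\psi\bmod f}\int_{-Y}^Y|A_g(\sigma+it,\psi)|^2dt\preceq|w|^{O(1)}Y^{O(\epsilon)}\mathcal B(F,Y).
\]
\end{prop}

\begin{proof}
Let $\psi\bmod f$ be induced by the primitive character $\psi^*\bmod f/j$. The function
\[
\xi(u)=\psi(u)\mathbf 1_{(u,c)=1}=\psi^*(u)\mathbf 1_{(u,cj)=1}
\]
is completely multiplicative. Sort the pairs $(m,h)$ with $g\mid mh$ by $g_2=(g,h)$, and put $g_1=g/g_2$. The condition $g\mid mh$ then reads $g_1\mid m$. Therefore
\begin{equation}\label{factor}
A_g(z,\psi)=\sum_{g_1g_2=g}\Big(\sum_m\frac{\lambda_\Pi(g_1m)\xi(m)}{(g_1m)^{w+z}}\Big)
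\Big(\sum_{(h,cjg_1)=1}\frac{x_{g_2h}\psi^*(h)}{(g_2h)^{z}}\Big).
\end{equation}
By multiplicativity, the first bracket equals
\[
L^{(cfg_1)}(w+z,\Pi\times\psi^*)\sum_{m\mid g_1^\infty}\frac{\lambda_\Pi(g_1m)\xi(m)}{(g_1m)^{w+z}} .
\]
With (F1) and (F2), this gives the continuation and the growth. Removing an Euler factor multiplies $|L|$ by at most $2^r$. So for $\re z\ge0$ the first bracket is
\[
\preceq\rho(g_1)\,|L(w+z,\Pi\times\psi^*)|,\qquad\text{where}\quad
\rho(g)=\sum_{m\mid g^\infty}\frac{|\lambda_\Pi(gm)|}{(gm)^{1/2+\epsilon}} .
\]
Since $\sum_{m\mid g^\infty}(gm)^{-\epsilon}\le\prod_{p\mid g}(p^\epsilon-1)^{-1}\ll1$, Cauchy's inequality and (F4) give
\[
\sum_g\rho(g)^2\ll\sum_n\tau(n)|\lambda_\Pi(n)|^2n^{-1-\epsilon}\preceq1 .
\]

Now apply Cauchy's inequality to \eqref{factor}, at the cost of $\tau(g)\preceq1$. For fixed $j,g_1,g_2$, sum over $\psi^*$ and integrate over $t$ by Lemma \ref{lem:LM}. The total is
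\[
\preceq|w|^{O(1)}Y^{O(\epsilon)}\sum_{j\le F}\mathcal B(F/j,Y)\ \sum_{g_1}\rho(g_1)^2\ \sum_{g_2,h}|x_{g_2h}|^2 .
\]
The first sum is $\preceq\mathcal B(F,Y)$ because $r\ge2$. The last is $\sum_h\tau(h)|x_h|^2\preceq1$.
\end{proof}

\section{Definitions of the $\mathcal D$, $\mathcal L$ and $\mathcal U$-sums}\label{sec:def}

Let $\chi\bmod q$ be even and primitive, with $(q,\q)=1$. By (F3), the root numbers of $\Pi_1\times\chi$ and $\Pi_2\times\overline\chi$ have product $\varepsilon(\Pi_1)\varepsilon(\Pi_2)$. Consider the integral
\begin{equation}\label{afe}
\frac1{2\pi i}\int_{(2)}V^0(s,t)(\q q^r)^sL(\tfrac12+\alpha+s+it,\Pi_1\times\chi)L(\tfrac12+\beta+s-it,\Pi_2\times\overline\chi)\,ds .
\end{equation}
Move the contour to $\re s=-2$ and apply the functional equations. This shows that the product of $L$-values in $\mathcal M(h,k)$ equals \eqref{afe} plus $\varepsilon(\Pi_1)\varepsilon(\Pi_2)(\q q^r)^{-\alpha-\beta}$ times a dual integral. The dual integral has $V^1$ in place of $V^0$, and \eqref{swap} applied to the two $L$-functions.

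Let $\sigma=\re s\ge2\epsilon$ be bounded, and allow $t$ to be complex with $|\im t|\le\sigma-\epsilon$. Both $V=V^0$ and $V=V^1$ are holomorphic there, and satisfy
\begin{equation}\label{Vbound}
\q^{s}V(s,t)\ll(\log N)^2e^{-|s|}\big(\cc^2(1+|t|)^r\big)^{\sigma+2\epsilon}.
\end{equation}
For $V^0$ this follows from \eqref{stirling} with $w=s$. For $V^1$, use $|L_\infty(z,\widetilde\Pi)|=|L_\infty(\overline z,\Pi)|$. Then apply \eqref{stirling} to $\Pi_1$ with $w=\overline s-2\re\alpha+2\im t$, and to $\Pi_2$ with $w=\overline s-2\re\beta-2\im t$. In both cases $|\re w|\le3\sigma$.

We use nothing else about $V$. The factor $(\q q^r)^{-\alpha-\beta}$ is a constant of size $\preceq1$ times $(q/Q)^{-r(\alpha+\beta)}$, which can be absorbed into $W$. Hence the argument below applies equally to the dual integral, and produces $\mathcal D^1$ from it. We write it out for \eqref{afe}.

Define $a_u$ by \eqref{adef} with $\Pi=\Pi_1$ and $w=\frac12+\alpha+s$. Define $b_v$ and $B_g$ in the same way as $a_u$ and $A_g$, from $\Pi_2$, $\frac12+\beta+s$ and $y$. Put $W_s(\nu)=\nu^{rs}W(\nu)$ and
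\[
\I[\varphi]=\frac1{2\pi i}\int_{(2)}\int_\R\eta(t)V(s,t)(\q Q^r)^s\varphi(s,t)\,dt\,ds .
\]
Suppose that $\varphi$ is holomorphic and of polynomial growth in the strip $2\epsilon\le\re s\le2$. Moving the contour and using \eqref{Vbound}, we see that
\begin{equation}\label{principle}
\int_{-2T}^{2T}|\varphi(s,t)|\,dt\preceq|s|^{O(1)}E\quad\text{on }\re s=2\epsilon
\qquad\Longrightarrow\qquad\I[\varphi]\preceq E .
\end{equation}

The contribution of \eqref{afe} to $\sum x_hy_k\mathcal M(h,k)$ is
\[
\mathcal S=\I\Big[\sum_{(q,\q)=1}W_s\Big(\frac qQ\Big)\sum_{u,v}a_ub_v\Big(\frac vu\Big)^{it}\sideset{}{^\flat}\sum_{\chi\bmod q}\chi(u)\overline\chi(v)\Big].
\]
M\"obius inversion and orthogonality give
\begin{align}
\sideset{}{^\flat}\sum_{\chi\bmod q}\chi(u)\overline\chi(v)
&=\sum_{\substack{cd=q\\(c,uv)=1}}\mu(c)\sideset{}{^+}\sum_{\psi\bmod d}\psi(u)\overline\psi(v),\label{orth1}\\
\sideset{}{^+}\sum_{\psi\bmod d}\psi(u)\overline\psi(v)&=\frac{\phi(d)}2\,\mathbf 1_{(d,u)=1}\sum_\pm\mathbf 1_{d\mid u\pm v}.\label{orth2}
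\end{align}
Insert \eqref{orth1} in $\mathcal S$, and let $\mathcal L$ be the part with $c>C$. In the part with $c\le C$, insert \eqref{orth2} as well. Let $\mathcal D$ collect the resulting terms with $u\pm v=0$, and $\mathcal U$ those with $u\pm v\ne0$. Thus
\[
\mathcal S=\mathcal D+\mathcal L+\mathcal U .
\]

\section{The diagonal and the $\mathcal L$-sum: a first application of the large sieve}\label{sec:L}

We have
\[
\mathcal D=\I\Big[\frac12\sum_{\substack{c\le C,\ d\ge1\\(cd,\q)=1}}\mu(c)\phi(d)W_s\Big(\frac{cd}Q\Big)\sum_{(u,cd)=1}a_ub_u\Big].
\]
Without the restriction $c\le C$, this is exactly $\sum x_hy_k\mathcal D^0(h,k)$. So \eqref{anorm} and \eqref{principle} give
\begin{equation}\label{Dbound}
\mathcal D-\sum_{h,k}x_hy_k\mathcal D^0(h,k)\preceq T\sum_{c>C}\frac{Q^2}{c^2}\ll\frac{TQ^2}C=TQ\sqrt N .
\end{equation}

Next, with $A_1$ and $B_1$ depending on $c$ as in Section \ref{sec:prelim},
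\[
\mathcal L=\I\Big[\sum_{\substack{c>C,\ d\ge1\\(cd,\q)=1}}\mu(c)W_s\Big(\frac{cd}Q\Big)\sideset{}{^+}\sum_{\psi\bmod d}A_1(it,\psi)B_1(-it,\overline\psi)\Big].
\]
Use \eqref{principle}, the inequality $|A_1B_1|\le|A_1|^2+|B_1|^2$, and the term $g=1$ of Proposition \ref{key}. We obtain
\begin{equation}\label{Lbound}
\mathcal L\preceq\sum_{C<c\le2Q}\mathcal B(2Q/c,2T)\preceq\frac{TQ^2}C+\cc H(TQ)^{r/2}\le TQ\sqrt N+N .
\end{equation}

\section{The $\mathcal U$-sum: a second application of the large sieve}\label{sec:U}

If $C<1$ then $\mathcal U=0$. We may therefore assume that $N\le Q^2$.

\subsection{Truncation}

\begin{lem}\label{lem:trunc}
If $\max(u,v)>N$, then $\I[W_s(q/Q)a_ub_v(v/u)^{it}]\ll N^{-2}(uv)^{-2}$ for every $q$.
\end{lem}

\begin{proof}
Suppose that $u\ge v$; the other case is symmetric. Move the $s$-contour to $\re s=\sigma$, a large constant. By (F2) we have $a_u\ll H(H/u)^\sigma$ there, and similarly for $b_v$. So for $|\im t|\le\sigma-1$, \eqref{Vbound} gives
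\[
V(s,t)(\q Q^r)^sW_s(q/Q)a_ub_v\ll_\sigma N^3\Big(\frac{N_0^2}{uv}\Big)^\sigma\Big(1+\frac{|t|}T\Big)^{r(\sigma+1)}e^{-|s|}.
\]

To move the $t$-contour as well, we approximate $\eta$ by an entire function. Fix a function $\kappa$ whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$. Then $\eta_0=\eta*\kappa$ is entire, and $\eta_0(t)\ll_j(1+|t|/T)^{-j}$ in any fixed horizontal strip. Moreover $\int\kappa=1$, and the higher moments of $\kappa$ vanish. Using Taylor's theorem for $|t|\le4T$, and the decay of $\kappa$ for $|t|>4T$, we get
\[
\eta(t)-\eta_0(t)\ll_j\Delta^{-j}(1+|t|/T)^{-j}\qquad(t\in\R).
\]

In the integral with $\eta_0$, move to $\im t=1-\sigma$, where $|(v/u)^{it}|=(v/u)^{\sigma-1}$. This integral is $\ll N^4N_0^{2\sigma}u^{1-2\sigma}$. Since $u>N=N_0^{1+\epsilon}$, it is $\ll u^{-6}\le N^{-2}(uv)^{-2}$ when $\sigma$ is large enough. The integral with $\eta-\eta_0$ is $\ll N^{4+2\sigma}\Delta^{-j}(uv)^{-\sigma}$. This is acceptable for large $j$, because $\Delta\gg Q^\epsilon\ge N^{\epsilon/2}$.
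\end{proof}

Fix a smooth function $\Psi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Since $\sum_{cd\le2Q}\phi(d)\ll N^2$, Lemma \ref{lem:trunc} lets us insert $\Psi(u/N)\Psi(v/N)$ in $\mathcal U$ with an error $O(1)$. Writing $\Phi(\nu)=\nu W_s(\nu)$, we obtain
\begin{equation}\label{UUc}
\mathcal U=\frac Q2\sum_\pm\sum_{\substack{c\le C\\(c,\q)=1}}\frac{\mu(c)}c\,\I[U_c^\pm]+O(1),
\end{equation}
where $U_c^\pm$ is the finite sum
\[
U_c^\pm=\sum_{\substack{(uv,c)=1\\u\pm v\ne0}}a_ub_v\Big(\frac vu\Big)^{it}\Psi\Big(\frac uN\Big)\Psi\Big(\frac vN\Big)
\sum_{\substack{d\mid u\pm v\\(d,\q u)=1}}\frac{\phi(d)}d\,\Phi\Big(\frac{cd}Q\Big).
\]
From now on we fix $c\le C$, the sign, and $s$ with $\re s=2\epsilon$. We shall prove that
\begin{equation}\label{Ugoal}
\int_{-2T}^{2T}|U_c^\pm|\,dt\preceq|s|^{O(1)}\q\,T\sqrt N .
\end{equation}

\subsection{Divisor switching}

\begin{lem}\label{lem:switch}
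If $u\pm v\ne0$, then
\[
\sum_{\substack{d\mid u\pm v\\(d,\q u)=1}}\frac{\phi(d)}d\,\Phi\Big(\frac{cd}Q\Big)
=\sum_{e,\ell\ge1}\mu(e)\,\Phi\Big(\frac{c|u\pm v|}{\ell Q}\Big)
\sum_{\substack{gf=e\ell\\g\mid u,\ g\mid v}}\frac{(e,\q g)}{e\,\phi(f)}\sum_{\psi\bmod f}\psi\Big(\frac ug\Big)\overline\psi\Big(\mp\frac vg\Big).
\]
The sum over $g,f,\psi$ vanishes unless $e\ell\mid u\pm v$.
\end{lem}

\begin{proof}
We have
\[
\frac{\phi(d)}d\mathbf 1_{(d,\q u)=1}=\prod_{p\mid d}\Big(1-\frac{(p,\q u)}p\Big)=\sum_{e\mid d}\mu(e)\frac{(e,\q u)}e .
\]
Put $\ell=|u\pm v|/d$. The pairs $(d,e)$ with $e\mid d$ and $d\mid u\pm v$ correspond to the pairs $(\ell,e)$ with $e\ell\mid u\pm v$.

Now sort by $g=(u,e\ell)$ and put $f=e\ell/g$. The two conditions $(u,e\ell)=g$ and $e\ell\mid u\pm v$ hold exactly when $g$ divides $u$ and $v$, $(u/g,f)=1$, and $u/g\equiv\mp v/g\pmod f$. The characters modulo $f$ detect the last two requirements. Finally, $(e,\q g)=(e,\q u,\q e\ell)=(e,\q u)$.
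\end{proof}

Put
\[
\Omega_\ell(u,v)=\Psi\Big(\frac uN\Big)\Psi\Big(\frac vN\Big)\Phi\Big(\frac{c|u\pm v|}{\ell Q}\Big).
\]
On the support of $\Omega_\ell$ we have $|u\pm v|\le4N$, and hence $\ell\le4CN/Q=4\sqrt N$. So when we insert Lemma \ref{lem:switch} in $U_c^\pm$, we may restrict to $e\ell\le4N$ and $\ell\le4\sqrt N$. We may then drop the condition $u\pm v\ne0$, because $\Phi(0)=0$. Thus
\begin{equation}\label{switched}
U_c^\pm=\sum_{\substack{e\ell=gf\le4N\\\ell\le4\sqrt N,\ (g,c)=1}}\mu(e)\frac{(e,\q g)}{e\,\phi(f)}\sum_{\psi\bmod f}\psi(\mp1)
\sum_{(uv,c)=1}a_{gu}b_{gv}\psi(u)\overline\psi(v)\Big(\frac vu\Big)^{it}\Omega_\ell(gu,gv).
\end{equation}
The variables $u$ and $v$ are now linked only through the smooth weight.

\subsection{An elementary integral}
Let
\[
\widetilde\Omega_\ell(z_1,z_2)=\int_0^\infty\!\!\int_0^\infty\Omega_\ell(u,v)u^{z_1-1}v^{z_2-1}\,du\,dv .
\]

\begin{lem}\label{lem:mellin}
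Let $\ell\le4\sqrt N$. The function $\widetilde\Omega_\ell$ is holomorphic for $\re z_1,\re z_2>0$, and decays rapidly in vertical strips there. For $\re z_1=\re z_2=\epsilon$ and either choice of $z\in\{z_1,z_2\}$,
\[
\widetilde\Omega_\ell(z_1,z_2)\preceq\frac{|s|^4}{|z_1+z_2|^2\,|z|}\min\Big(1,\frac{\sqrt N}{\ell|z|}\Big).
\]
\end{lem}

\begin{proof}
By symmetry take $z=z_1$. Rescale $u$ and $v$ by $\ell Q/c\ge\ell\sqrt N$, which costs a factor $\preceq1$. The rescaled weight $\Omega$ is supported where $1\le|u\pm v|\le2$ and $u,v\le X$, with $X=4\sqrt N/\ell\ge1$.

Let $D_1=u\,\partial/\partial u$ and $D_2=v\,\partial/\partial v$. The operator $D_1+D_2$ acts on $\Phi(|u\pm v|)$ by replacing $\Phi(\nu)$ with $\nu\Phi'(\nu)$. Hence $D_1^j(D_1+D_2)^2\Omega\ll_j|s|^{j+2}(1+u)^j$. The part of the support with $u\le3$ is bounded. For $u>3$, the variable $v\asymp u$ lies in a set of measure $O(1)$. So for $j=1,2$, integration by parts gives
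\[
|z_1|^j|z_1+z_2|^2|\widetilde\Omega_\ell(z_1,z_2)|\preceq|s|^{j+2}\Big(1+\int_3^{3X}u^{j-2+2\epsilon}\,du\Big)\preceq|s|^4X^{j-1}.
\]
These two bounds give the stated estimate. The same argument with $j$ large gives the rapid decay.
\end{proof}

\subsection{End game}
By Mellin inversion, the sum over $u,v$ in \eqref{switched} equals
\[
\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}\widetilde\Omega_\ell(z_1,z_2)A_g(z_1+it,\psi)B_g(z_2-it,\overline\psi)\,dz_1\,dz_2 .
\]
By Proposition \ref{key} and Lemma \ref{lem:mellin}, we may move both contours to real part $\epsilon$, for every $\psi$. We then use $|A_gB_g|\le|A_g|^2+|B_g|^2$. The two terms are treated alike, so consider the first.

Write $z_1=\epsilon+i\nu$, apply Lemma \ref{lem:mellin} with $z=z_1$, and integrate $|z_1+z_2|^{-2}$ over $z_2$. Since $g/e=\ell/f$, we have $(e,\q g)/e\le\q\min(1,\ell/f)$. Therefore
\[
\frac{(e,\q g)}{e\,\phi(f)}\cdot\frac1{|z_1|}\min\Big(1,\frac{\sqrt N}{\ell|z_1|}\Big)\preceq\q\,\omega\big(f(1+|\nu|)\big),
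\qquad\omega(R)=\frac1R\min\Big(1,\frac{\sqrt N}R\Big).
\]
The right side does not involve $e$ or $\ell$, and each pair $(g,f)$ arises from at most $\tau(gf)\preceq1$ pairs $(e,\ell)$. So for \eqref{Ugoal} it is enough to show that
\begin{equation}\label{last}
\sum_{g,f\le4N}\ \sum_{\psi\bmod f}\int_{-2T}^{2T}\int_\R\omega\big(f(1+|\nu|)\big)\,|A_g(\epsilon+i\nu+it,\psi)|^2\,d\nu\,dt\preceq|s|^{O(1)}T\sqrt N .
\end{equation}

Consider a dyadic block $F\le f<2F$, $Y\le1+|\nu|<2Y$, and put $R=FY$. Here $|\nu+t|\le2(T+Y)$. For a given value of $\nu+t$, the variable $t$ lies in a set of measure $\ll\min(T,Y)$. By Proposition \ref{key}, the block contributes $\preceq|s|^{O(1)}Y^{O(\epsilon)}$ times
\[
\omega(R)\min(T,Y)\,\mathcal B(F,T+Y)\ll T\min\Big(1,\frac{\sqrt N}R\Big)\Big(F+\cc H(TR)^{r/2-1}\Big),
\]
where we used $T+Y\le\min(T,Y)(T+Y)\le2TY$. Since $\cc H(TQ)^{r/2}\le N\le Q^2$,
\[
\cc H(TR)^{r/2-1}\le NQ^{-r/2}R^{r/2-1}\le\sqrt N\,\big(R/\sqrt N\big)^{r/2-1}.
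\]
As $0\le r/2-1\le1/2$ and $F=R/Y$, the block contributes
\[
\preceq|s|^{O(1)}Y^{O(\epsilon)}\,T\sqrt N\,\min\big(1,\sqrt N/Y\big)^{1/2}.
\]
Summing over the powers of two $F\le4N$ and $Y\ge1$ proves \eqref{last}, and hence \eqref{Ugoal}.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{UUc}, \eqref{Ugoal} and \eqref{principle}, we have $\mathcal U\preceq\q\,TQ\sqrt N$. Together with \eqref{Dbound} and \eqref{Lbound}, and the same three bounds for the dual integral, this gives \eqref{goal}.
\end{proof}

\begin{rem}\label{odd}
The same proof treats odd primitive characters. The gamma factors become those of $\Pi_{1,\infty}\otimes\mathrm{sgn}$ and $\Pi_{2,\infty}\otimes\mathrm{sgn}$, and the product of the root numbers is again independent of $\chi$. In \eqref{orth1} and \eqref{orth2} the characters $\psi$ are odd, and the term with $u+v$ changes sign.
\end{rem}

\section{Levinson and ratios: deduction of Corollary \ref{cor}}\label{sec:lev}

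In \cite[\S13]{CKLT} the proportion $1/9$ is derived from the mean value theorem. The main terms are evaluated as in \cite{Yo10,Ber15}, Levinson's inequality for families comes from \cite{CIS13}, and the numerical optimization comes from \cite{CFKLT}. We take over that derivation. It uses \eqref{Pi4} only in order to apply the mean value theorem to the mollifier. The coefficients of the mollifier are bounded multiples of $\mu_\Pi(h)$, where $1/L(s,\Pi)=\sum\mu_\Pi(h)h^{-s}$.

Part (i) below is all that Theorem \ref{main} asks of these coefficients. Part (ii) is the one step of the derivation that is done by computer, in \cite[Proposition 13.1]{CKLT}; we include a proof by hand. Fix $\Pi$, write $L_p(s)=L_p(s,\Pi\otimes\widetilde\Pi)$, and for $p\nmid\q_\Pi$ put
\[
\mathbf A_p=\frac{L_p(1+\alpha+\delta)L_p(1+\beta+\gamma)}{L_p(1+\alpha+\beta)L_p(1+\gamma+\delta)}
\sum_{\substack{m,n,h,k\mid p^\infty\\mh=nk}}\frac{\lambda_\Pi(m)\overline{\lambda_\Pi(n)}\mu_\Pi(h)\overline{\mu_\Pi(k)}}{m^{1/2+\alpha}n^{1/2+\beta}h^{1/2+\gamma}k^{1/2+\delta}} .
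\]

\begin{prop}\label{ratios}
\textup{(i)} We have $\sum_{h\le H}|\mu_\Pi(h)|^2/h\ll_{\Pi,\epsilon}H^\epsilon$.

\textup{(ii)} The product $\prod_{p\nmid\q_\Pi}\mathbf A_p$ converges absolutely and uniformly when $\alpha,\beta,\gamma,\delta$ have real parts at least $-1/40$.
\end{prop}

\begin{proof}
Let $R_p=\max_j|\alpha_{\Pi,j}(p)|\le p^{2/5}$. For $p\nmid\q_\Pi$, unitarity shows that the moduli $|\alpha_{\Pi,j}(p)|$ are permuted by inversion. As $r\le3$, at most one of them exceeds $1$. Thus $R_p\le|\lambda_\Pi(p)|+2$, and $\sum_pR_p^2p^{-1-\epsilon}$ converges by (F4). The Euler factors of $\sum|\mu_\Pi(h)|^2h^{-1-\epsilon}$ are $1+O(R_p^2p^{-1-\epsilon})$, which gives (i).

For (ii), put $X_p=R_p^2p^{-19/20}\le p^{-3/20}$. The terms with $mh=p^j$ contribute $O((j+1)^6X_p^j)$ to the sum in $\mathbf A_p$. So that sum equals
\[
1+\frac{|\lambda_\Pi(p)|^2}p\big(p^{-\alpha-\beta}+p^{-\gamma-\delta}-p^{-\alpha-\delta}-p^{-\beta-\gamma}\big)+O(X_p^2).
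\]
Also $L_p(1+z)^{\pm1}=1\pm|\lambda_\Pi(p)|^2p^{-1-z}+O(X_p^2)$ for $\re z\ge-1/20$. The linear terms cancel, so $\mathbf A_p=1+O(X_p^2)$. Finally $X_p^2\le R_p^2p^{-11/10}$, which is summable.
\end{proof}

Take $r=3$, $\Pi_1=\widetilde\Pi_2=\Pi$ and $T=Q^\epsilon$. Apply Theorem \ref{main} (with $\epsilon/2$), Remark \ref{odd} and Proposition \ref{ratios}(i). They show that the mollified moment equals its main terms, with a power saving, for mollifiers of length $(TQ)^{1/2-O(\epsilon)}$. This is the input required in \cite[\S13]{CKLT}. It now holds for every $\Pi$, and Corollary \ref{cor} follows.

\end{document}
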